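# The enclosure method without a jump or sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown bounded measurable conductivity differs from a known smooth one on a compact set $K$. We recover geometric information about $K$ from the boundary temperature produced by one explicit heat flux on an arbitrarily short time interval. For scalar conductivities we assume no jump, no sign and no regularity of the perturbation. In a homogeneous background we obtain a formula for the support function of $K$, and in inhomogeneous backgrounds its Riemannian analogue. In any smooth background we recover a regular outer boundary of $K$, with a sign condition only where no principal curvature is positive. The main tool is a local rigidity theorem that uses unique continuation only for the background.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain. Let $\gamma_0\in C^\infty(\overline\Omega)$ and $\gamma\in L^\infty(\Omega)$ be real, symmetric, uniformly positive definite matrix functions. The background $\gamma_0$ is known, and
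$$K=\operatorname{ess\,supp}(\gamma-\gamma_0)$$
is an unknown compact subset of $\Omega$. Fix any $T>0$. Let $u$ be the weak solution of
$$\partial_tu=\nabla\cdot\gamma\nabla u\ \text{ in }\Omega\times(0,T),\qquad \gamma\nabla u\cdot\nu=f,\qquad u(\cdot,0)=0,$$
and let $u_0$ solve the same problem with $\gamma_0$. Write $h_K(\omega)=\max_K x\cdot\omega$, with $\max_\emptyset=-\infty$.

### 1.2 Previous results

Ikehata [1, Theorem 1.1, Corollaries 1.1 and 1.2] recovers $h_K$ for scalar $\gamma_0$ and $n=2,3$. He assumes that $K$ is the closure of a smooth open set and imposes the *jump condition*
$$\gamma-\gamma_0\ge cI\ \text{ on }K\qquad\text{or}\qquad \gamma-\gamma_0\le-cI\ \text{ on }K,\qquad c>0. \tag{J}$$
He uses infinitely many fluxes and, for variable $\gamma_0$, a sufficiently large $T$. The strongest related results I know are the following.

* **Enclosure and probe methods.** For $\gamma_0=1$ and under (J), Ikehata and Kawashita [2] recover $h_K$ for any $T$. Ikehata [3] recovers $\max_K|x-y|$ from one flux, which depends on $y$. For uniqueness and probing with infinitely many inputs and a jump at the interface, see [4, 5].
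* **Monotonicity methods.** From stationary data, Harrach and Ullrich [6] and Garde, Johansson and Zacharopoulos [7] recover the outer shape of indefinite inclusions. The latter allow anisotropic $L^\infty$ perturbations, but still require local definiteness on a dense part of the outer boundary.
* **Uniqueness without a sign condition.** Stationary data determine scalar $L^\infty$ conductivities in the plane [8]. For $n\ge3$ the known theorems need regularity, such as $W^{1,n}$ [9] or, for $n=3$, $C^\alpha$ with $\alpha>0.82$ [10]. A recent preprint [11] shows that stationary uniqueness fails for scalar $L^\infty$ conductivities when $n=3$. The boundary control method [12] uses unique continuation in the unknown medium and has been pushed to Lipschitz regularity [13]. The Euclidean rigidity theorem of [14] concerns smooth media.
* **Single inputs.** For regular coefficients, one specially designed input can encode all boundary data of a diffusion equation [15].

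### 1.3 New results

Our only structural hypothesis is:

> **(H)** For almost every $x$, the matrix $\gamma(x)-\gamma_0(x)$ is positive or negative semidefinite. The sign may depend on $x$ in any way.

**For scalar conductivities (H) is automatic.** It is also implied by (J). For matrix conductivities some hypothesis is necessary. Indeed, if $F$ is a volume-preserving diffeomorphism equal to the identity near $\partial\Omega$, then $\gamma=DF^{-1}(\gamma_0\circ F)DF^{-T}$ gives $u=u_0\circ F$ and is invisible.

Lengths, geodesics, Hessians, curvatures and the distance $d$ on $\overline\Omega$ refer to the metric $\gamma_0^{-1}$. Write $|\xi|_\gamma^2=\gamma\xi\cdot\xi$ and $L_0=\nabla\cdot\gamma_0\nabla$.

**The flux.** Let $\Sigma\subset\partial\Omega$ be open and meet every component of $\partial\Omega$. Fix a countable base of open subsets $\Gamma$ of $\Sigma$ that includes $\Sigma$, and a real orthonormal basis of each $L^2(\Gamma)$. List all pairs (set, basis element) as $(\Gamma_k,g_k)$, $k\ge0$. For an integer $m\ge1$, let $2^{k(m)}$ be the largest power of $2$ dividing $m$. Put
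$$\beta(t)=e^{-t^{-2}-(T-t)^{-2}},\qquad \varphi_m=\prod_{l\ge1,\ l\ne m}(1-l^{-2}\partial_t)\,\beta,$$
where the product is expanded as a power series in $\partial_t$. We use the single flux
$$f(x,t)=\sum_{m\ge1}m^{-2}\varphi_m(t)\,g_{k(m)}(x).$$
It depends only on $\Sigma$ and $T$. From the temperature on $\Sigma\times(0,T)$ we compute
$$w_m=\frac1{a_m}\int_0^Te^{-m^2t}(u-u_0)|_\Sigma\,dt,\qquad a_m=\frac{(-1)^{m+1}}{2m^2}\int_0^Te^{-m^2t}\beta\,dt .$$

**Theorem 1 (enclosure formula).** *Assume (H) and let $\Sigma=\partial\Omega$.*

*(a) If $\gamma_0=I$, then for every unit vector $\omega$,*
$$h_K(\omega)=\limsup_{m\to\infty}\Big(\frac1{2m}\log\|w_m\|_{L^2(\Gamma_{k(m)})}+\inf_{x\in\Gamma_{k(m)}}x\cdot\omega\Big).$$

*(b) For general $\gamma_0$, let $\rho$ be $1$-Lipschitz for $d$. Suppose that in $\Omega$, except possibly at a strict global minimum point, $\rho$ is $C^2$, $|\nabla\rho|_{\gamma_0}=1$, and $\operatorname{Hess}\rho$ has at least one positive eigenvalue. Then*
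$$\max_K\rho=\limsup_{m\to\infty}\Big(\frac1{2m}\log\|w_m\|_{L^2(\Gamma_{k(m)})}+\inf_{\Gamma_{k(m)}}\rho\Big). \tag{1}$$

In (b) one may take $\rho=|x-y|$ for any $y$ when $\gamma_0=I$. More generally, one may take the distance from any point if the metric extends to a complete nonpositively curved metric on $\mathbb R^n$. Another example is $\rho=\int_0^{|x|}dr/c(r)$ when $\gamma_0=c(|x|)^2I$ and $(r/c)'>0$.

The next theorem allows an arbitrarily small $\Sigma$. For $s>0$, let $R(s)g$ solve $\nabla\cdot\gamma\nabla v=s^2v$ with conormal derivative $g$. Define $R_0(s)$ likewise with $\gamma_0$, and put $\Lambda(s)=R(s)-R_0(s)$. We use the following terms.

* A compact set $P\subset\Omega$ **passes** if there is $M$ such that
$$|\langle\Lambda(s)g,g\rangle|\le M\int_P|\nabla R_0(s)g|^2dx\qquad\text{for all }g\in L^2(\Sigma),\ s=1,2,\dots \tag{2}$$
* $\operatorname{out}(P)$ is the union of the components of $\Omega\setminus P$ whose closures meet $\partial\Omega$. The **outer shape** of $P$ is $P^\bullet=\Omega\setminus\operatorname{out}(P)$.
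* A point $x_0\in\Omega$ is **grazed from** an open set $G$ if every neighbourhood of $x_0$ contains a geodesic segment with $x_0$ as an interior point and both endpoints in $G$.
* A point is **one-signed** if it has a neighbourhood on which $\gamma\ge\gamma_0$ a.e., or one on which $\gamma\le\gamma_0$ a.e.

**Theorem 2 (partial boundary data).** *Assume (H). The functions $w_m$ determine $\Lambda(s)$ on $L^2(\Sigma)$ through the explicit formula (14), and hence determine which sets pass.*

*(a) Let $\rho\in C^2(\overline\Omega)$. Suppose that at each point there is a vector $\xi$ with $d\rho(\xi)=0$ and $\operatorname{Hess}\rho(\xi,\xi)>0$. Then*
$$\max_K\rho=\min_{P\text{ passes}}\ \max_P\rho .$$
*If such a $\rho$ exists, then $u=u_0$ on $\Sigma\times(0,T)$ implies $\gamma=\gamma_0$. If $\gamma_0$ is constant, then $\operatorname{conv}K=\bigcap_{P\text{ passes}}\operatorname{conv}P$.*

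*(b) Let $\gamma_0$ be arbitrary, and let $K^\bullet$ be the closure of a Lipschitz open set. Suppose that the points which are one-signed or grazed from $\operatorname{out}(K)$ are dense in $\partial K^\bullet$. Then*
$$K^\bullet=\bigcap_{P\text{ passes}}P^\bullet .$$

A $C^2$ boundary point with at least one positive principal curvature is grazed from outside; our convention is that small balls have positive curvatures. Part (b) covers every configuration treated in Corollaries 1.1 and 1.2 of [1]. There it gives the whole outer shape, from one flux and for any $T$.

Both theorems rest on a local result. Let $H,H_0$ be the Neumann realizations of $-\nabla\cdot\gamma\nabla$ and $-L_0$ in $L^2(\Omega)$. Put $W(t)=\cos t\sqrt H$ and $W_0(t)=\cos t\sqrt{H_0}$. Call an open set $G\subset\Omega$ **silent** if, for some $a>0$,
$$\langle W(t)\phi,\phi'\rangle=\langle W_0(t)\phi,\phi'\rangle\qquad(\phi,\phi'\in L^2(G),\ |t|<a). \tag{3}$$

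**Theorem 3 (local rigidity).** *Let $x_0$ be grazed from a silent set $G$. Then there is a Lipschitz homeomorphism $F$ between neighbourhoods of $x_0$, equal to the identity at points of $G$, such that*
$$\det DF=1,\qquad DF\,\gamma\,DF^T=\gamma_0\circ F\qquad\text{a.e.}$$
*If (H) holds, then $x_0\notin K$.*

**What is new.** The contribution is Theorem 3 and the resulting removal of jump, sign and regularity assumptions. For example, Theorem 1(a) applies when $\gamma-1$ takes both values $\pm\frac12$ on sets of positive measure in every open subset of $K$. For scalar $L^\infty$ conductivities and $n\ge3$, I know of no earlier proof that even the complete heat data determine $\operatorname{conv}K$, or detect that $K\neq\emptyset$. The single flux is an explicit variant of a known idea [15], and one-signed points are handled by the known monotonicity argument [6].

**Limitations.** I do not remove the sign condition on concave parts of $\partial K^\bullet$. In a variable background, the hull obtained with no assumption on $K$ is therefore adapted to the metric, and need not be the Euclidean convex hull. No stability estimate is claimed.

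## 2. Results used without proof

We use standard elliptic theory. This includes continuity of weak solutions and Harnack's inequality for bounded measurable coefficients [16, Chapter 8], and unique continuation for smooth coefficients. We also use three theorems.

**(T) Tataru's theorem** ([17]; for the passage to this global form see [12]). Let $\gamma_0$ be smooth on an open set $O$. Let $z\in C((-a,a);L^2_{\rm loc}(O))$ solve $\partial_t^2z=L_0z$ and vanish on $(-a,a)\times A$, where $A\subset O$ is open. If $x$ is joined to $A$ by a path in $O$ of length less than $b\le a$, then $z(t)=0$ near $x$ for $|t|\le a-b$. (Mollification in time reduces this to smooth solutions.)

**(CV) The Chernavskii–Väisälä theorem** [18]. A continuous open map with discrete fibres, from a domain in $\mathbb R^n$ to $\mathbb R^n$, has local degree positive everywhere or negative everywhere.

**(FJM) Geometric rigidity** [19, Theorem 3.1]. For a Euclidean ball $B$ and $F\in H^1(B;\mathbb R^n)$, there is $\mathsf R\in SO(n)$ with
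$$\|DF-\mathsf R\|_{L^2(B)}\le C_n\|\operatorname{dist}(DF,SO(n))\|_{L^2(B)}.$$

## 3. Preliminaries

All functions are real. Put $\mathcal E(v,\chi)=\int_\Omega\gamma\nabla v\cdot\nabla\chi$, and define $\mathcal E_0$ with $\gamma_0$. We regard elements of $L^2(\Omega)$ and $L^2(\partial\Omega)$ as functionals on $H^1=H^1(\Omega)$. Then $R(s)=(H+s^2)^{-1}$ is a symmetric map $(H^1)'\to H^1$.

Let $Q(t)=H^{-1}(I-W(t))$, with value $t^2/2$ on constants. Define $Q_0$ likewise and put $S=Q-Q_0$. By the spectral theorem, these are symmetric maps $(H^1)'\to H^1$ of norm $O(1+t^2)$, even and strongly continuous in $t$. They satisfy
$$Q''=W,\qquad Q''+HQ=I,\qquad \int_0^\infty e^{-st}Q(t)\,dt=\frac{R(s)}s,\qquad \int_0^\infty e^{-st}S(t)\,dt=\frac{\Lambda(s)}s. \tag{4}$$

The weak formulations give
$$\langle\Lambda\ell,\ell'\rangle=-\int(\gamma-\gamma_0)\nabla R\ell\cdot\nabla R_0\ell',\qquad \|\nabla\Lambda\ell\|_{L^2(\Omega)}\le C\|\nabla R_0\ell\|_{L^2(K)}.$$
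Hence, uniformly in $s>0$,
$$|\langle\Lambda(s)\ell,\ell'\rangle|\le C\|\nabla R_0(s)\ell\|_{L^2(K)}\|\nabla R_0(s)\ell'\|_{L^2(K)},\qquad \ell,\ell'\in(H^1)'. \tag{5}$$

The first lemma is a biorthogonality construction in the style of Fattorini and Russell [20].

**Lemma 1.** *The flux $f$ lies in $L^2(\Sigma\times(0,T))$, and*
$$\|w_m-\Lambda(m)g_{k(m)}\|_{L^2(\Sigma)}\le Ce^{-m^2T/3}.$$

*Proof.* The $j$th Taylor coefficient of $p_m(z)=\prod_{l\ne m}(1-z/l^2)$ has modulus at most $\pi^{2j}/(2j+1)!$. The function $\beta$ is flat at both endpoints, and Cauchy's estimates give $|\beta^{(j)}|\le C^{j+1}(j!)^{3/2}$. So the series for $\varphi_m$ converges uniformly, with a bound independent of $m$. This proves $f\in L^2$.

Write $\hat v(\tau)=\int_0^Te^{-\tau t}v\,dt$. Integration by parts gives $\hat\varphi_m=p_m\hat\beta$. We have $p_m(l^2)=0$ for $l\neq m$, and the sine product gives $p_m(m^2)=(-1)^{m+1}/2$. Thus $\hat f(m^2)=a_mg_{k(m)}$. The heat equation now yields
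$$\hat u(m^2)=a_mR(m)g_{k(m)}-e^{-m^2T}R(m)u(T),$$
and similarly for $u_0$. Since $|a_m|\ge cm^{-2}e^{-m^2T/2}$, the trace theorem finishes the proof. ∎

**Lemma 2 (Phragmén).** *Let $\kappa$ be continuous and polynomially bounded on $[0,\infty)$, with Laplace transform $\tilde\kappa$. If $\tilde\kappa(s)=O(e^{-as})$ along a progression $s=s_0+jb$, with $s_0,b>0$, then $\kappa=0$ on $[0,a]$.*

*Proof.* For $0<t_0<a$ and $N\in\mathbb N$,
$$\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}e^{jNbt_0}\tilde\kappa(s_0+jNb)=\int_0^\infty\big(1-\exp(-e^{Nb(t_0-t)})\big)e^{-s_0t}\kappa(t)\,dt .$$
The left side is $O(\exp(e^{-Nb(a-t_0)})-1)$, which tends to $0$ as $N\to\infty$. The right side tends to $\int_0^{t_0}e^{-s_0t}\kappa\,dt$. Differentiate in $t_0$. ∎

Define the intrinsic distance of the rough medium by
$$d_\gamma(x,y)=\sup\{\psi(x)-\psi(y):\ \psi\text{ Lipschitz on }\overline\Omega,\ |\nabla\psi|_\gamma\le1\text{ a.e.}\}.$$
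It is a metric and is Lipschitz in each variable. The next lemma says that it is exactly the travel time of waves. Part (a) is Agmon's estimate. Part (c) is a form of Varadhan's lower bound, and its proof adapts the logarithmic method of [21].

**Lemma 3.** *(a) Let $|\nabla\psi|_\gamma\le1$, and let $\ell\in L^2(\Omega)$ or $L^2(\partial\Omega)$ be supported in $\{\psi\le0\}$. For $s\ge1$ and $r\ge0$,*
$$\|R(s)\ell\|_{L^2(\{\psi\ge r\})}+\|\nabla R(s)\ell\|_{L^2(\{\psi\ge r\})}\le Cse^{-(s-1)r}\|\ell\|_{L^2},$$
*where $C$ depends only on $\Omega$ and $\gamma$.*

*(b) If $\phi\in L^2(\Omega)$ is supported in $\{\psi\le0\}$, then $W(t)\phi$ is supported in $\{\psi\le|t|\}$. If $\phi$ is supported in $\{d_\gamma(z,\cdot)\le\eta\}$, then $W(t)\phi$ is supported in $\{d_\gamma(z,\cdot)\le\eta+|t|\}$.*

*(c) Let $A,B\subset\Omega$ be balls centred at $z,z'$. If $\langle W(t)1_A,1_B\rangle=0$ for $|t|<r$, then $d_\gamma(z,z')\ge r$.*

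*The same statements hold for $\gamma_0$.*

*Proof.* (a) Put $v=e^{(s-1)\psi}R(s)\ell$. Testing the equation with $e^{(s-1)\psi}v$ gives
$$\mathcal E(v,v)+\int\big(s^2-(s-1)^2|\nabla\psi|_\gamma^2\big)v^2=\ell(e^{(s-1)\psi}v)\le C\|\ell\|_{L^2}\|v\|_{H^1}.$$
So $\|v\|_{H^1}\le C\|\ell\|_{L^2}$, which implies (a).

(b) The first claim follows from (a), (4) and Lemma 2. For the second, apply the first to $\psi-\psi(z)-\eta$ for each $\psi$ in the definition of $d_\gamma$.

(c) Assume $r>0$, and put
$$v_s=s^2R(s)1_A=s\int_0^\infty e^{-st}W(t)1_A\,dt.$$
The maximum principle gives $0\le v_s\le1$. Also $v_s\to1_A$ in $L^2$ as $s\to\infty$, and $\int_Bv_s\le Ce^{-sr}$. Set $\psi_s=-s^{-1}\log(v_s+e^{-sr})$, so that $-s^{-1}\log2\le\psi_s\le r$.

For $0\le\zeta\in C^1(\overline\Omega)$, test the equation of $v_s$ with $\zeta/(v_s+e^{-sr})$. This gives
$$\int\zeta|\nabla\psi_s|_\gamma^2\le\int\zeta-s^{-1}\mathcal E(\psi_s,\zeta).$$
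Taking $\zeta=1$ bounds $\psi_s$ in $H^1$. A subsequence converges weakly in $H^1$ and a.e. to some $\psi$ with $0\le\psi\le r$. Lower semicontinuity gives $|\nabla\psi|_\gamma\le1$, so $\psi$ is Lipschitz. It vanishes on $A$. By Jensen's inequality, the mean of $\psi_s$ over $B$ is at least $r-O(1/s)$. Hence $\psi=r$ on $B$. ∎

## 4. Proof of Theorem 3

Let $a$ be as in (3). We construct an isometry from background waves to waves in the rough medium, and show that it is a change of variables. The isometry comes from Blagoveshchenskii's identity, as in Belishev's boundary control method [12]. That method localizes waves by controllability of both media. We only have controllability of the background, and compensate by looking at each point from both ends of a geodesic.

### Step 1. An isometry

Both $W$ and $W_0$ satisfy $2W(t)W(t')=W(t+t')+W(t-t')$. By (3), the rule
$$U\,W_0(t)\phi=W(t)\phi\qquad(\phi\in L^2(G),\ |t|<a/2)$$
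therefore preserves inner products. It extends to a linear isometry from the closed span of these vectors into $L^2(\Omega)$. It is the identity on $L^2(G)$.

For open $A\subset G$ and $r\le a/2$, let $X(A,r)$ be the closed span of the vectors $W_0(t)\phi$ with $\phi\in L^2(A)$ and $|t|<r$. If $h\perp X(A,r)$, then $W_0(t)h=0$ on $A$ for $|t|<r$. By (T), $h=0$ where $d(\cdot,A)<r$. Thus
$$L^2(\{d(\cdot,A)<r\})\subset X(A,r).$$
Combine this with Lemma 3(b), and shrink $A$ to a point $z\in G$. We obtain, for $r\le a/2$,
$$h\in L^2(\{d(z,\cdot)<r\})\quad\Longrightarrow\quad \operatorname{supp}Uh\subset\{d_\gamma(z,\cdot)\le r\}. \tag{6}$$

The product identity also gives $UW_0(t)h=W(t)Uh$ for $h\in X(G,a/4)$ and $|t|<a/4$. Suppose in addition that $h\in C_c^\infty(\Omega)$. Then $2t^{-2}(I-W(t))Uh\to UH_0h$ as $t\to0$. By the spectral theorem,
$$Uh\in\operatorname{Dom}H,\qquad HUh=UH_0h. \tag{7}$$

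Finally,
$$d_\gamma(z,z')\ge d(z,z')\qquad\text{if } z,z'\in G\text{ and } d(z,z')<a. \tag{8}$$
To see this, take small balls $A,B\subset G$ about $z,z'$. By (3) and Lemma 3(b) for $\gamma_0$, we have $\langle W(t)1_A,1_B\rangle=0$ for $|t|<d(A,B)$. Apply Lemma 3(c) and shrink the balls.

### Step 2. The isometry is a weighted composition

Take a geodesically convex ball $N\Subset\Omega$ about $x_0$, of radius less than $a/8$. Take it so small that its geodesic segments minimize and $d$ is smooth on $N\times N$ off the diagonal. By hypothesis, $N$ contains a geodesic segment through $x_0$ with endpoints $z_-,z_+\in G$.

Choose $z_1,\dots,z_n\in G\cap N$ close to $z_-$ such that the vectors $\exp_{x_0}^{-1}z_j$ are linearly independent. If they are close enough to $z_-$, there is an open neighbourhood $V\subset N$ of $x_0$ with two properties:

* The functions $r_j=d(z_j,\cdot)$ form a smooth coordinate system $\mathbf r$ on $V$.
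* For each $x\in V$ and each $j$, the geodesic from $z_j$ through $x$ continues inside $N$ to a point $z'\in G$. In particular, $d(z_j,z')=r_j(x)+d(x,z')$.

Put $\tilde r_j=d_\gamma(z_j,\cdot)$ and $\tilde{\mathbf r}=(\tilde r_1,\dots,\tilde r_n)$. Let $x\in V$ and $\eta<a/4$, and let $h\in L^2(V)$ vanish outside $\{d(x,\cdot)<\eta\}$. Let $y\in\operatorname{supp}Uh$. Applying (6) at $z_j$ gives $\tilde r_j(y)\le r_j(x)+\eta$. Applying (6) at $z'$, together with (8), gives
$$\tilde r_j(y)\ge d_\gamma(z_j,z')-d_\gamma(z',y)\ge d(z_j,z')-d(z',x)-\eta=r_j(x)-\eta .$$
Hence $|\tilde r_j-r_j(x)|\le\eta$ on $\operatorname{supp}Uh$.

Define an open set and a locally Lipschitz map by
$$Y=\{y\in\Omega:\tilde{\mathbf r}(y)\in\mathbf r(V)\},\qquad F=\mathbf r^{-1}\circ\tilde{\mathbf r}:Y\to V .$$
Suppose that $h$ vanishes outside a compact set $E\subset V$. Split $h$ into finitely many pieces supported in $\eta$-balls centred in $E$, and let $\eta\to0$. This shows that $Uh=0$ a.e. outside $F^{-1}(E)$. By inner regularity, the same holds for every Borel set $E\subset V$.

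Put $\mu=U1_V$. The functions $U1_E$ and $U1_{V\setminus E}$ have sum $\mu$ and live on the disjoint sets $F^{-1}(E)$ and $F^{-1}(V\setminus E)$. So $U1_E=\mu1_{F^{-1}(E)}$. Consequently, for bounded Borel functions $h$ on $V$ and Borel sets $E\subset V$,
$$Uh=\mu\cdot(h\circ F)\ \text{ on }Y,\qquad \int_{F^{-1}(E)}\mu^2\,dy=|E|. \tag{9}$$

We have $U1_E=1_E$ for all small balls $E\subset G\cap V$. It follows that $G\cap V\subset Y$, and that $F=\mathrm{id}$ and $\mu=1$ there. Since $x_0\in\overline G$ and $\tilde{\mathbf r}$ is continuous, also $x_0\in Y$ and $F(x_0)=x_0$.

### Step 3. Equations for $\mu$ and $F$

Use (7) and (9), cutting $h$ off outside the image of any given compact subset of $Y$. For every $h\in C^\infty(V)$ we obtain $\mu\cdot(h\circ F)\in H^1_{\rm loc}(Y)$ and
$$\nabla\cdot\gamma\nabla\big(\mu\cdot(h\circ F)\big)=\mu\cdot(L_0h)\circ F\quad\text{in }Y. \tag{10}$$
Taking $h=1$ shows that $\nabla\cdot\gamma\nabla\mu=0$. So $\mu$ is continuous and $\mu(x_0)=1$. Fix a Euclidean ball $B\Subset Y\cap V$, centred at $x_0$, on which $\frac12\le\mu\le2$.

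For $\zeta\in C_c^\infty(B)$, test (10) with $\mu\zeta$, test the equation of $\mu$ with $\mu\zeta\cdot(h\circ F)$, and subtract. The result is
$$\nabla\cdot\mu^2\gamma\nabla(h\circ F)=\mu^2\,(L_0h)\circ F\quad\text{in }B. \tag{11}$$
Apply (11) to $h=x_i$, $x_j$ and $x_ix_j$. The product rule gives
$$DF\,\gamma\,DF^T=\gamma_0\circ F\quad\text{a.e. in }B. \tag{12}$$
In particular, $|\det DF|$ lies between two positive constants.

### Step 4. $F$ is a homeomorphism near $x_0$

*$F$ is open on $B$.* This is the classical argument for harmonic morphisms; compare [22]. Let $B_1\Subset B$ be a ball centred at $y$. Suppose that $F(\overline{B_1})$ is not a neighbourhood of $F(y)$. Choose $x_k\to F(y)$ with $x_k\notin F(\overline{B_1})$.

Let $\mathcal G$ be the Dirichlet Green function of $-L_0$ in $\Omega$. By (11), the functions $\mathcal G(F(\cdot),x_k)$ are positive solutions of $\nabla\cdot\mu^2\gamma\nabla v=0$ in $B_1$. They tend to infinity at $y$. By Harnack's inequality they tend to infinity at every point of $B_1$. This forces $F\equiv F(y)$ on $B_1$, contradicting (12).

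*$F|_B$ has finite fibres.* Let $\mathcal N(x)=\#(F^{-1}(x)\cap B)$. The area formula and (9) give
$$\int_E\mathcal N\,dx=\int_{B\cap F^{-1}(E)}|\det DF|\le C\int_{F^{-1}(E)}\mu^2=C|E| .$$
So $\mathcal N\le C$ almost everywhere. Since $F$ is open, $\mathcal N$ is lower semicontinuous, and the bound holds everywhere.

*$F$ has degree one.* By (CV), all local degrees of $F|_B$ are positive, since $F$ is the identity on $G\cap B$. Choose a ball $B'\Subset B$ about $x_0$ with $x_0\notin F(\partial B')$. Then choose a ball $V'\subset B'$ about $x_0$ disjoint from $F(\partial B')$. The degree $\deg(F,B',x)$ is constant for $x\in V'$, and equals the sum of the local degrees over the fibre.

Let $E=G\cap V'$. The subset $E$ of $F^{-1}(E)$ already accounts for the whole integral in (9). So $(B\cap F^{-1}(E))\setminus E$ is null, and so is its image. Almost every $x\in E$ is therefore its own only preimage in $B$, and the degree is $1$.

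Thus each point of $V'$ has exactly one preimage in $B'$. The map $F$ is a Lipschitz homeomorphism from $Y'=B'\cap F^{-1}(V')$ onto $V'$, with $J=\det DF>0$ a.e.

### Step 5. $F$ preserves volume

For $h\in C_c^\infty(V')$, the function $h\circ F|_{Y'}$ has compact support. Integrate (10) and (11) over $Y'$ and change variables. This gives
$$\int_{V'}\alpha_i\,L_0h\,dx=0,\qquad \alpha_i=(\mu^i/J)\circ(F|_{Y'})^{-1},\quad i=1,2 .$$
So the bounded functions $\alpha_i$ solve $L_0\alpha_i=0$ in $V'$. They are therefore smooth, and they equal $1$ on $G\cap V'$. Unique continuation for $L_0$ gives $\alpha_1=\alpha_2=1$. Hence $\mu=J=\mu^2$, so $J=1$. With (12), this proves the first assertion of the theorem.

### Step 6. Hypothesis (H) forces $F=\mathrm{id}$

Put $e(y)=|F(y)-y|$. By (12) and $J=1$, we have $\det\gamma=\det(\gamma_0\circ F)$. So the eigenvalues $\lambda_i$ of $\gamma_0^{-1/2}\gamma\gamma_0^{-1/2}$ have product $1+O(e)$.

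By (H), at almost every point these eigenvalues are all at least $1$ or all at most $1$. In both cases $|\lambda_i-1|\le|\prod_j\lambda_j-1|$. Using (12) again, we get
$$|\gamma-\gamma_0|\le Ce,\qquad |DF\,\gamma_0\,DF^T-\gamma_0|\le Ce. \tag{13}$$

After a linear change of coordinates we may assume $\gamma_0(x_0)=I$. The matrix $M=\gamma_0^{-1/2}DF\,\gamma_0^{1/2}$ satisfies $\det M=1$ and $|MM^T-I|\le Ce$. Hence $\operatorname{dist}(M,SO(n))\le Ce$. On the Euclidean ball $B_\delta$ of radius $\delta$ about $x_0$, we have $|M-DF|\le C\delta|DF-I|$. Therefore
$$\operatorname{dist}(DF,SO(n))\le Ce+C\delta|DF-I|\quad\text{on }B_\delta .$$

Let $B_1\subset B_\delta$ be any ball such that $F=\mathrm{id}$ on the concentric ball of half the radius. Since $DF=I$ on that smaller ball, (FJM) holds on $B_1$ with $\mathsf R=I$ and a larger dimensional constant. Poincaré's inequality gives $\|e\|_{L^2(B_1)}\le C\delta\|DF-I\|_{L^2(B_1)}$. Thus
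$$\|DF-I\|_{L^2(B_1)}\le C\delta\|DF-I\|_{L^2(B_1)},$$
with $C$ independent of $\delta$ and $B_1$. Fix $\delta$ with $C\delta<1$. Then $F=\mathrm{id}$ on $B_1$.

A chain of such balls, starting in $G\cap B_\delta$, reaches any point of $B_\delta$. So $F=\mathrm{id}$ on $B_\delta$, and (13) gives $\gamma=\gamma_0$ a.e. there. Hence $x_0\notin K$. ∎

## 5. Proof of Theorem 1

**Lemma 4.** *Let $\Gamma\subset\partial\Omega$ be open, and suppose that $\langle S(t)g,g'\rangle=0$ for $g,g'\in L^2(\Gamma)$ and $|t|<a$. Let $G\subset\Omega\setminus K$ be open. Suppose that each point of $G$ is joined to $\Gamma$ by a path in $(\Omega\setminus K)\cup\Gamma$ of length less than $b$, where $b<a/2$. Then $G$ is silent.*

*Proof.* By (4), for every $\ell\in(H^1)'$ the function $S(t)\ell$ solves $\partial_t^2z=L_0z$ in $\Omega\setminus K$, with zero Neumann data on $\partial\Omega$. Suppose its trace on $\Gamma$ vanishes for $|t|<a'$. Extend $\gamma_0$ smoothly, and $z$ by zero, to an exterior collar of $\Gamma$. The extension is a weak solution for these times. By (T), $S(t)\ell=0$ on $G$ for $|t|<a'-b$.

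Apply this to $\ell=g\in L^2(\Gamma)$ with $a'=a$. By symmetry of $S(t)$, for $\phi\in L^2(G)$ the trace of $S(t)\phi$ on $\Gamma$ then vanishes for $|t|<a-b$. A second application gives $S(t)\phi=0$ on $G$ for $|t|<a-2b$. Differentiate twice in $t$. ∎

*Proof of (b).* If $K=\emptyset$, both sides of (1) equal $-\infty$. Otherwise put $h=\max_K\rho$, and let $\mathcal I(\rho)$ denote the right side of (1).

*Upper bound.* Use (5), Lemma 1, and Lemma 3(a) for $\gamma_0$ with $\psi=d(\cdot,\Gamma_{k(m)})$. Since $d$ is bounded, they give
$$\|w_m\|_{L^2(\Gamma_{k(m)})}\le Cm^2e^{-2m\,d(\Gamma_{k(m)},K)},$$
with $C$ independent of $m$. As $d(\Gamma,K)\ge\inf_\Gamma\rho-h$ for every $\Gamma$, we obtain $\mathcal I(\rho)\le h$.

*Lower bound.* Suppose that $\mathcal I(\rho)<h-3\eta$ for some $\eta>0$. Choose $x_0\in K$ with $\rho(x_0)=h$. Since $K$ has positive measure, the set $\{\rho\ge h\}$ avoids the possible exceptional point.

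The Riemannian gradient line of $\rho$ starting at $x_0$ has unit speed and increases $\rho$ at unit rate. It therefore leaves $K$ at once, never returns, and reaches a point $p\in\partial\Omega$ after length $L=\rho(p)-h$. Choose a base set $\Gamma\ni p$ with $\inf_\Gamma\rho>h+L-\eta$.

Fix $k$ with $\Gamma_k=\Gamma$. Along the progression $m=2^k(2j+1)$, our assumption and Lemma 1 give
$$\|\Lambda(m)g_k\|_{L^2(\Gamma)}=O(e^{-2m(L+2\eta)}).$$
By (4) and Lemma 2, $S(t)g_k=0$ on $\Gamma$ for $|t|\le2(L+2\eta)$. These $g_k$ form a basis of $L^2(\Gamma)$. So the first hypothesis of Lemma 4 holds with $a=2(L+2\eta)$.

Use $\rho-h$ as one coordinate near $x_0$, and let $G$ be the half $\{\rho>h\}$ of a small coordinate ball about $x_0$. If the ball is small enough, any two points of $G$ are joined within $G$ by a path of length less than $\eta$. The gradient line enters $G$. Lemma 4, with $b=L+\eta$, shows that $G$ is silent.

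The eikonal equation puts the Riemannian gradient of $\rho$ in the kernel of $\operatorname{Hess}\rho$. So an eigenvector $\xi$ at $x_0$ with positive eigenvalue satisfies $d\rho(\xi)=0$. Along the geodesic with initial velocity $\xi$, we have $\rho>h$ at all small nonzero times. Thus $x_0\in K$ is grazed from $G$. This contradicts Theorem 3.

*Proof of (a).* Both sides of (1) are $1$-Lipschitz functionals of $\rho$ in the supremum norm. Apply (b) to $\rho=|x+\lambda\omega|-\lambda$, which converges uniformly on $\overline\Omega$ to $x\cdot\omega$ as $\lambda\to\infty$. ∎

## 6. Proof of Theorem 2

### Recovering $\Lambda(s)$

Fix $k$ with $\Gamma_k=\Sigma$, and put $b=2^k$ and $m_j=b(2j+1)$. Let $\theta\in C[0,1]$ vanish on $[0,\epsilon]$ for some $\epsilon>0$. Write its $N$th Bernstein polynomial as $\sum_jc_{N,j}x^j$. These polynomials converge uniformly to $\theta$. Moreover $c_{N,j}=0$ for $j<\epsilon N$, and $\sum_j|c_{N,j}|\le3^N\|\theta\|_\infty$.

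The errors from Lemma 1 therefore contribute $O(3^Ne^{-cN^2})$ to the sum below. By (4),
$$\int_0^\infty\theta(e^{-2bt})\,e^{-bt}\,S(t)g_k\,dt=\lim_{N\to\infty}\sum_jc_{N,j}\frac{w_{m_j}}{m_j}\quad\text{in }L^2(\Sigma). \tag{14}$$
Take $\theta(e^{-2bt})=se^{(b-s)t}\chi(t/\lambda)$, where $\chi$ is a compactly supported cutoff equal to $1$ near $0$. As $\lambda\to\infty$, the left side tends to $\Lambda(s)g_k$. These $g_k$ form a basis of $L^2(\Sigma)$, so $\Lambda(s)$ is determined.

### Consequences of passing the test

We need the standard Runge approximation.

**Lemma 5.** *Let $E\subset\Omega$ be compact, $\phi\in L^2(\operatorname{out}(E))$ and $s>0$. There are $q_j\in L^2(\Sigma)$ with $\nabla R_0(s)q_j\to\nabla R_0(s)\phi$ in $L^2(E)$.*

*Proof.* Let $Z\in L^2(E)^n$ be orthogonal to $\nabla R_0(s)g$ for all $g\in L^2(\Sigma)$. Put $z=R_0(s)\ell$, where $\ell(\chi)=\int_EZ\cdot\nabla\chi$. By symmetry, $z=0$ on $\Sigma$. Also $z$ has zero Neumann data and solves $L_0z=s^2z$ outside $E$. Each component of $\operatorname{out}(E)$ borders $\Sigma$, so unique continuation gives $z=0$ on $\operatorname{out}(E)$. Thus $\int_EZ\cdot\nabla R_0(s)\phi=\int z\phi=0$. ∎

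**Lemma 6.** *Suppose that $P$ passes. Put $G=\operatorname{out}(P\cup K)$, and let $x_0\in(K\cap\overline G)\setminus P$. Then $x_0$ is neither grazed from $G$ nor one-signed.*

*Proof.* Lemma 5 with $E=P\cup K$, together with (5), extends (2) from $g\in L^2(\Sigma)$ to all $\phi\in L^2(G)$. Choose $\epsilon>0$ with $2\epsilon<d(x_0,P)$, and put $G'=G\cap\{d(x_0,\cdot)<\epsilon\}$. For $\phi\in L^2(G')$, Lemma 3(a) for $\gamma_0$ gives
$$|\langle\Lambda(s)\phi,\phi\rangle|\le Cs^2e^{-2\epsilon s}\|\phi\|^2,\qquad s=1,2,\dots$$
By (4), Lemma 2 and polarization, $G'$ is silent. By Theorem 3, $x_0$ is not grazed from $G'$, and hence not from $G$.

For the second claim we use the monotonicity argument [2, 6]. Put $s=1$ and $v=R_0g$. Then
$$\int(\gamma_0-\gamma_0\gamma^{-1}\gamma_0)\nabla v\cdot\nabla v\le-\langle\Lambda g,g\rangle\le\int(\gamma-\gamma_0)\nabla v\cdot\nabla v. \tag{15}$$
Indeed, $\langle Rg,g\rangle=\max_z\{2\langle g,z\rangle-\mathcal E(z,z)-\|z\|^2\}$. The choice $z=v$ gives the right inequality. For the left one, substitute $\langle g,z\rangle=\mathcal E_0(v,z)+\int vz$ and maximize the integrand pointwise.

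Suppose that $\gamma-\gamma_0$ has one sign on an open ball $B\Subset\Omega\setminus P$ about $x_0$. Put $A=\gamma_0-\gamma_0\gamma^{-1}\gamma_0$ if $\gamma\ge\gamma_0$ on $B$, and $A=\gamma_0-\gamma$ otherwise. Then $A\ge0$ on $B$. With $P'=P\cup(K\setminus B)$, inequalities (2) and (15) give
$$\int_BA\nabla v\cdot\nabla v\le C\int_{P'}|\nabla v|^2\qquad(v=R_0g,\ g\in L^2(\Sigma)).$$

Let $B_1\subset B$ be a closed ball, and let $v_1$ solve $L_0v_1=v_1$ near $B_1$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $B_1$ and supported where $v_1$ is defined. Then $\chi v_1=R_0\phi$ with $\phi$ supported in $B\setminus B_1$. This set lies in $\operatorname{out}(P'\cup B_1)$, because $B$ meets $G$ and $B\setminus B_1$ is connected.

Lemma 5 with $E=P'\cup B_1$ now yields $\int_{B_1}A\nabla v_1\cdot\nabla v_1=0$. Near every point there are $n$ local solutions with independent gradients. Hence $A=0$ a.e. on $B$, so $\gamma=\gamma_0$ there. This contradicts $x_0\in K$. ∎

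### Conclusion

By (5), the set $K$ itself passes. Let $P$ be any set that passes, and put $G=\operatorname{out}(P\cup K)$.

*(a)* Suppose that $h=\max_K\rho>\max_P\rho$, and let $x_0\in K$ attain $h$. The Hessian condition excludes interior local maxima of $\rho$. So the closure of every component of $\Omega\cap\{\rho>h\}$ meets $\partial\Omega$, and therefore $\Omega\cap\{\rho>h\}\subset G$. The geodesic through $x_0$ in the direction $\xi$ shows that $x_0$ is grazed from $G$. This contradicts Lemma 6 and proves the formula.

If $u=u_0$ on $\Sigma\times(0,T)$, then (14) shows that the empty set passes, so $K=\emptyset$. For constant $\gamma_0$, take $\rho=|x-y|^2$ for all $y\in\mathbb R^n$. Every closed ball containing $P$ then contains $K$, so $K\subset\operatorname{conv}P$.

*(b)* Suppose that $K$ meets $\operatorname{out}(P)$. Follow a path in $\operatorname{out}(P)$ from a thin collar of $\partial\Omega$ to $K$, and let $x_0$ be its first point in $K$. Then $x_0\in\partial K^\bullet\cap\overline G$ and $x_0\notin P$.

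Since $\partial K^\bullet$ is Lipschitz, $x_0$ has an open neighbourhood $N\subset\Omega\setminus P$ such that $N\setminus K^\bullet$ is connected. This connected set meets $G$, so it lies in $G$. Every point of $N\cap\partial K^\bullet$ therefore belongs to $(K\cap\overline G)\setminus P$. If such a point is grazed from $\operatorname{out}(K)$, it is also grazed from $G$. The density hypothesis now contradicts Lemma 6.

Hence $K\subset P^\bullet$, and so $K^\bullet\subset P^\bullet$. Since $K$ passes, the intersection of these sets is $K^\bullet$. ∎
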